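# Optimal Streaming Algorithms for Sums of Submodular Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Maximum coverage with $n$ sets can be approximated within a constant factor in one pass and $\tilde O(n)$ space (Bateni, Esfandiari and Mirrokni; McGregor and Vu). A coverage function is a sum of very simple submodular functions, one per element. We determine what becomes of this guarantee when the summands are arbitrary.

In our setting, monotone submodular functions on $n$ items arrive one at a time, and each can be queried only while it is present. The goal is to find a feasible set that maximizes their sum.

1. For every $p\ge1$ and every matroid constraint, we give a polynomial-time $p$-pass algorithm that keeps $\tilde O(n)$ bits and has approximation ratio $O\big(1+\frac{\log n}{p\log\log n}\big)$.
2. This ratio is optimal up to a constant factor for every $p$, even with $2^{n^{1-\varepsilon}}$ bits, a cardinality constraint, and summands that are matroid rank functions. Thus the best one-pass ratio is $\Theta(\log n/\log\log n)$, and a constant ratio takes $\Theta(\log n/\log\log n)$ passes.
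3. The lower bound rests on a new family of matroids, in which exponentially many large, heavily overlapping sets have low rank. It extends the construction of Balcan and Harvey, which needs nearly disjoint sets.

## 1 Introduction

Many objectives in large-scale optimization are sums over a population. We choose a few items, every client values the chosen set, and we want the total value to be large. Maximum coverage is the basic example: a client is an element, and its value is one if a chosen set contains it. Facility location, data summarization and combinatorial public projects [26] have the same form with richer submodular values. When the population is too large to store, an oracle for the whole objective is not a realistic assumption, since a single evaluation costs a pass over the data.

Bateni, Esfandiari and Mirrokni [13] showed that coverage problems need no such oracle. They sample elements and truncate their degrees, and obtain in one pass a sketch of size $\tilde O(n)$ that preserves approximate solutions. They ask for other problems to which the technique applies. The broadest version of the question concerns arbitrary monotone submodular clients: *how well can their sum be maximized in small space, and how much do more passes or more space help?*

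The known tools leave this open. Sampling clients does not suffice, because one client may take exponentially many bits to describe. Compressing each client loses a polynomial factor [9]. On the hardness side, communication bounds that allow unlimited interaction [18] cannot exclude a constant ratio, since the greedy algorithm achieves one.

We answer the question up to a constant factor for every number of passes. Near-linear space gives a sublogarithmic ratio in one pass. Nearly exponential space improves this by at most a constant factor, and the ratio falls only linearly with the number of passes.

### 1.1 Preliminaries

**Sums of submodular functions.** Let $V$ be a set of $n$ items. A *client* is a monotone submodular function $f:2^V\to\{0,\dots,B\}$ with $f(\emptyset)=0$. Given clients $f_1,\dots,f_m$, we maximize $F=\sum_t f_t$ over the independent sets of a matroid on $V$. The matroid has no loops and is given by an independence oracle. A *cardinality constraint* is the special case $|S|\le k$.

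We write $\mathsf{Opt}$ for the optimum. An algorithm has *ratio* $\alpha\ge1$ if its output $S$ is feasible and $\mathbf E[F(S)]\ge\mathsf{Opt}/\alpha$. Logarithms are in base two, and $\tilde O$ hides factors polylogarithmic in $n$, $m$ and $B$.

**Streaming model.** Clients arrive in an adversarial order, which is the same in every pass. The bounds $m$ and $B$ are known. The algorithm may query only the current client, and its *space* is the number of bits it carries from one client to the next.

**A continuous extension.** For $x\in\mathbb R_{\ge0}^V$, let $R(x)$ contain each item $v$ independently with probability $1-e^{-x_v}$, and put $\hat f(x)=\mathbf E[f(R(x))]$. Then
$$\partial_v\hat f(x)=\mathbf E\big[f(R(x)\cup\{v\})-f(R(x))\big].$$
This derivative lies in $[0,f(\{v\})]$ and is nonincreasing in $x$. Consequently $\hat f(x+y)\le\hat f(x)+\hat f(y)$ and $\hat f(cx)\le\max(1,c)\hat f(x)$. We write $x(A)=\sum_{v\in A}x_v$ and $\|x\|=x(V)$, and we use $\wedge$ and $\vee$ for coordinatewise minimum and maximum.

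**Matroid polytopes.** Let $r$ be the rank function of the constraint, and let $P=\{x\ge0: x(A)\le r(A)\text{ for all }A\}$. We use the following standard facts about $\Gamma P$, for a positive integer $\Gamma$ [31].

- For $x\in\Gamma P$, the *tight* sets, those with $x(A)=\Gamma r(A)$, are closed under union.
- The largest feasible increase of $x_v$ is $\min_{A\ni v}(\Gamma r(A)-x(A))$, and it can be computed in polynomial time.
- All maximal vectors of $\Gamma P$ below a given vector have the same norm.

Given $x\in P$, swap rounding [16] finds a random independent set $S$ in polynomial time, without access to $F$. Its expected value is at least that of the set containing each $v$ independently with probability $x_v$. In particular, $\mathbf E[F(S)]\ge\hat F(x)$.

### 1.2 Related work

McGregor and Vu [25] obtained a one-pass $\tilde O(n)$-space algorithm for maximum coverage independently of [13]. The pass complexity of set cover was settled in [5, 15]. Another line of work streams the *items* and keeps an oracle for the objective; see [19]. That model is different from ours.

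Coverage functions have accurate sketches of polynomial size [8]. For general submodular functions, such sketches can achieve a factor $\tilde O(\sqrt n)$ [20] and must lose $\tilde\Omega(n^{1/3})$ [9]. Sparsifiers for sums of submodular functions [23, 28] reduce the number of clients, but the retained clients must still be stored. Federated algorithms [27] avoid storing clients by consulting them repeatedly.

The closest algorithmic work is online. Following [1, 7], Buchbinder, Naor, Ravi and Singh [14] guess a scale and grow a vector multiplicatively inside the matroid polytope. For matroid rank clients, rounding their fractional solution at the end gives ratio $O(\log n\log m)$ in one pass. Devanur et al. [17] extend this to general clients with ratio $\tilde O(\sqrt n)$. Gupta and Levin [21] give polylogarithmic guarantees for the online covering problem with general clients. Our update rule is taken from this line of work, in particular from [14].

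One pass can simulate a round of parallel value queries. Low-adaptivity algorithms therefore give a constant ratio in polynomial space, with $O(\log n)$ passes for a cardinality constraint [10] and $O(\log^2n)$ passes for a matroid [11]. The adaptivity lower bound of [12] does not transfer, because its hard functions are small enough to store. Dobzinski and Vondrák [18] show that any constant ratio below $4/3$ needs exponential communication. Round lower bounds are known for related allocation and coverage problems [2, 3, 4]. We know of no earlier superconstant lower bound for our problem in polynomial space, even for one pass.

### 1.3 Results and techniques

| Clients | Constraint | Credit | Passes | Ratio | Space |
|---|---|---|---|---|---|
| coverage | cardinality | [13, 25] | $1$ | $\frac e{e-1}+\varepsilon$ | $\tilde O(n)$ |
| matroid rank | matroid | from [14] | $1$ | $O(\log n\log m)$ | $\tilde O(n)$ |
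| submodular | matroid | from [17] | $1$ | $\tilde O(\sqrt n)$ | poly |
| submodular | matroid | from [11] | $O(\log^2n)$ | $O(1)$ | poly |
| submodular | matroid | Here | $p$ | $O(1+\frac{\log n}{p\log\log n})$ | $\tilde O(n)$ |
| submodular | cardinality | from [18] | poly | at least $\frac43-\varepsilon$ | poly |
| matroid rank | cardinality | Here | $p$ | $\Omega(1+\frac{\log n}{p\log\log n})$ | $2^{n^{1-\varepsilon}}$ |

*Table 1. Algorithms (first five rows) and lower bounds (last two rows).*

#### 1.3.1 Streaming results

**Theorem 1.1.** *For every $p\ge1$ there is a randomized polynomial-time $p$-pass algorithm that maximizes a sum of monotone submodular functions under a matroid constraint, with space $\tilde O(n)$ and ratio $O\big(1+\frac{\log n}{p\log\log n}\big)$.*

Each client must arrive whole, so for coverage under a cardinality constraint this does not replace the edge-arrival algorithm of [13].

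Suppose there are only $L$ clients and $L$ divides $k$. Then ratio $L$ is trivial in one pass: each client chooses its best $k/L$ items. The next theorem shows that this is essentially optimal, even with many passes.

**Theorem 1.2.** *There is an absolute constant $C$ with the following property. Let $L\ge2$, $p\ge1$ and $s\ge n$ be integers such that*
$$\min\{n/k,\ k/\log s\}\ge(pL)^{CpL}.$$
*Then every randomized $p$-pass algorithm with space $s$ has ratio at least $L-1/p$ on streams of $L$ matroid rank functions under the constraint $|S|\le k$. There is no restriction on running time.*

Taking $k=\lfloor n^{1-\varepsilon/2}\rfloor$ and $s=\lceil2^{n^{1-\varepsilon}}\rceil$ allows $pL=\Theta(\varepsilon\log n/\log\log n)$. The two theorems therefore match.

**Corollary 1.3.** *Fix $\varepsilon\in(0,1)$, and let $m$ and $B$ be polynomial in $n$ and at least $n$. For every $p\ge1$, and every space bound between that of Theorem 1.1 and $2^{n^{1-\varepsilon}}$, the optimal $p$-pass ratio is*
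$$\Theta\Big(1+\frac{\log n}{p\log\log n}\Big).$$
*This holds for cardinality constraints and for matroid constraints.*

Theorem 1.2 is proved as a communication bound. For $L=2$, it shows that two parties need $\Omega(\log n/\log\log n)$ rounds to achieve any constant ratio below $2$, even with messages of $2^{n^{1-\varepsilon}}$ bits.

#### 1.3.2 Sketching technique

Our sketch does not approximate the values of $F$. It holds one point of $P$ for each scale $\Delta$. Every client assigns prices to the items, according to their marginal values near the current points. At scale $\Delta$, a coordinate doubles whenever its item has collected $\Delta$ more in prices.

The factor $\log\log n$ comes from a difference between online and streaming algorithms. A client pays an online algorithm only for what it holds at that moment, but pays a streaming algorithm for its final answer. Suppose a coordinate doubles $h$ times, and we keep only a $2^{-h}$ fraction of its final value. The kept amount lay below the coordinate during all $h$ doublings, so it earns the prices of all of them. We take $h=\Theta(\log\log n)$.

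Two more ingredients give the exact tradeoff. A greedy merge combines all scales without the logarithmic loss of guessing one. Carrying the points from pass to pass spreads their initial $O(\log n)$ doublings over all $p$ passes.

#### 1.3.3 More space does not help

In the hard instance, each client holds exponentially many candidates for the region containing the optimum. Inside each candidate, everything outside a small subregion has low rank. The subregion has its own candidates, and so on. The low-rank sets are far larger than $k$, and so are their pairwise intersections. The construction of [9] does not allow this, and we prove the following theorem in its place.

For a family of sets $(Y_e)$ and a set $I$ of indices, write $Y_I=\bigcap_{e\in I}Y_e$, with $Y_\emptyset=V$.

**Theorem 1.4.** *Let $D,d,k$ be positive integers with $d\ge\max(D,12)$, and let $1\le\tau\le k/(2d^{12D})$. Let $(Y_e)$ be any finite family of subsets of $V$ such that $|Y_I|\le\tau$ whenever $|I|=D+1$. Then there is a matroid on $V$ whose rank function $\rho$ satisfies:*

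1. *$\rho(Y_e)\le4Dk/d$ for every $e$;*
2. *$\rho(O)\ge(1-2/d)k$ for every set $O$ of size $k$ such that $|O\cap Y_I|\le d^{-6|I|}k+\tau$ whenever $1\le|I|\le D$.*

Neither the number nor the sizes of the sets $Y_e$ appear in the hypothesis.

### 1.4 Organization

Section 2 defines the sketch and states its properties. Section 3 uses it to prove Theorem 1.1. Appendix A contains the remaining proofs about the sketch. Appendices B and C prove Theorems 1.4 and 1.2, and can be read independently of the algorithm.

## 2 Sketching for sums of submodular functions

We assume that $n$ exceeds a suitable constant, since otherwise a random singleton has constant ratio. We also assume $\mathsf{Opt}\ge1$. Set
$$\lambda=\lceil2\log n\rceil,\qquad h=\lceil\tfrac12\log\lambda\rceil+3,\qquad\Lambda=2^h,\qquad\gamma=\Lambda/p,\qquad H=\lambda+ph.$$
By ignoring extra passes we may assume $p\le\lambda$. Let $\mathcal D$ be the set of powers of two from $2^{-\lambda}$ up to the first one exceeding $mB$. We call them *scales*, and put $N=n^3|\mathcal D|$.

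**Definition 2.1.** A *sketch* consists of a vector $x^\Delta\in P$ for each $\Delta\in\mathcal D$. Initially all coordinates equal $2^{-\lambda}$. For a client $f$ and vectors $z,u\ge0$, the *price vector* is
$$\pi(f,z,u)=\int_0^1\nabla\hat f(z+\theta\gamma u)\,d\theta.$$

These are Aumann–Shapley prices [6]. The vector $z$ will be the partial solution built in earlier passes. We estimate $\pi_v$ by averaging sampled marginal values, so an estimate always lies in $[0,f(\{v\})]$. It is *accurate* if its error is at most $f(\{v\})/N$.

> **Algorithm 1: Updating the sketch in one pass**
>
> **Input:** a sketch $(x^\Delta)$ and a vector $z$.
>
> 1. Divide every $x^\Delta$ by $\Lambda$. Set $G=0\in\mathbb R^V$, and declare every pair $(v,\Delta)$ *open*.
> 2. For each arriving client $f$, perform the following *step* $N$ times.
>    - Set $u_v=\max\{x^\Delta_v:(v,\Delta)\text{ is open}\}$ for every $v$.
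>    - Let $a$ be an estimate of $\pi(f,z,u)$, divided by $N$. Set $G\leftarrow G+a$.
>    - *Raise* each pair $(v,\Delta)$, while it remains open, once for each positive multiple of $\Delta$ that $G_v$ has newly reached or passed. A raise doubles $x_v^\Delta$ if $x^\Delta$ then stays in $P$. Otherwise it increases $x_v^\Delta$ as far as $P$ allows and *closes* the pair.

The largest scale is never raised, so $u$ is well defined. The next procedure extracts a single vector from a sketch.

> **Algorithm 2: $\mathrm{Merge}(\Gamma)$**
>
> 1. Set $y=0$.
> 2. For each scale $\Delta$ in decreasing order, and each $v$ with $y_v<x_v^\Delta$, increase $y_v$ toward $x_v^\Delta$ as far as $y\in\Gamma P$ allows.
> 3. Return $y$.

Write $x^{\ge\Delta}=\bigvee_{\Delta'\ge\Delta}x^{\Delta'}$. After scale $\Delta$ is processed, every item $v$ either has $y_v=x_v^{\ge\Delta}$ or lies in a tight set. So $y$ is then a maximal vector of $\Gamma P$ below $x^{\ge\Delta}$, and
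$$\|y\|\ge\|q\|\quad\text{for every }q\in\Gamma P\text{ with }q\le x^{\ge\Delta}.\tag{1}$$

For the analysis we assume that all estimates are accurate. Since there are no loops, $G_v\le F(\{v\})\le\mathsf{Opt}$, and one step increases $G_v$ by at most $\eta=\mathsf{Opt}/N$.

Scales above $\mathsf{Opt}$ are never raised, so they all hold the same vector. Deleting all but the smallest of them changes neither $u$ nor the result of a merge. We may therefore assume in the analysis that every scale is at most $2\,\mathsf{Opt}$. The *weight* of a sketch is then defined as $\sum_\Delta\Delta\|x^\Delta\|$.

A coordinate starts at $2^{-\lambda}$, is divided by $\Lambda$ once per pass, and never exceeds $1$. Hence
$$\text{each }x_v^\Delta\text{ doubles at most }H\text{ times in all }p\text{ passes together.}\tag{2}$$

The following three lemmas concern one pass. We write $a^\ell,u^\ell$ for the vectors of step $\ell$, and $G,x^\Delta$ for the vectors at the end of the pass. Let $E^-$ and $E$ be the weights before and after the pass. The first lemma says that prices bound the objective from both sides.

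**Lemma 2.2.** *For every $y\ge0$ and every $A\subseteq V$,*
$$\hat F(z+\gamma y)-\hat F(z)\ge\gamma\sum_\ell\langle a^\ell,y\wedge u^\ell\rangle-\gamma n\eta,\tag{3}$$
$$F(A)\le\hat F(z)+\gamma\sum_\ell\langle a^\ell,u^\ell\rangle+G(A)+(\gamma+1)n\eta.\tag{4}$$

The second lemma converts weight into value and gains the factor $h$.

**Lemma 2.3.** *If $y=\mathrm{Merge}(1)$, then*
$$\hat F(z+y/p)-\hat F(z)\ge\frac{h-2}p\Big(\frac E2-\frac{E^-}8\Big)-2\gamma n\eta.$$

*Proof.* Let $y^\Delta$ be the increase made to $y$ at scale $\Delta$. By (1), $\sum_{\Delta'\ge\Delta}\|y^{\Delta'}\|\ge\|x^\Delta\|$. Multiplying by $\Delta$ and summing gives $\sum_\Delta\Delta\|y^\Delta\|\ge E/2$.

Call $(v,\Delta)$ *fresh* if $x_v^\Delta$ exceeds one eighth of its value before the pass. Since $y_v^\Delta\le x_v^\Delta$, the other pairs contribute at most $E^-/8$ to the last sum. Thus
$$\sum_{(v,\Delta)\text{ fresh}}\Delta\,y_v^\Delta\ge E/2-E^-/8.\tag{5}$$

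After the initial division, a fresh coordinate grew by a factor of more than $2^{h-3}$. So it was raised $c\ge h-2$ times. Consider a step $\ell$ that begins with $G_v\in[(c-h+2)\Delta,\ c\Delta)$. The pair is still open and at most $h-2$ raises remain, so $\Lambda u_v^\ell\ge x_v^\Delta$. Because one step adds at most $\eta$ to $G_v$, the increments $a_v^\ell$ of these steps sum to at least $(h-2)\Delta-\eta$.

For a fixed $v$, the increases $y_v^\Delta$ occupy disjoint subintervals of $[0,y_v]$, and the one for scale $\Delta$ lies below $x_v^\Delta$. Therefore $\min(y_v,\Lambda u_v^\ell)$ is at least the sum of $y_v^\Delta$ over the scales with $x_v^\Delta\le\Lambda u_v^\ell$. It follows that
$$\sum_\ell\langle a^\ell,y\wedge\Lambda u^\ell\rangle\ge(h-2)\sum_{(v,\Delta)\text{ fresh}}\Delta\,y_v^\Delta-n\eta.$$
Apply (3) to $y/\Lambda$, and use (5) and $\gamma/\Lambda=1/p\le\gamma$. ∎

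The third lemma shows that a feasible vector accounts for the price term in (4).

**Lemma 2.4.** *If $w=\mathrm{Merge}(h+1)/(h+1)$, then $w\in P$ and*
$$\gamma\sum_\ell\langle a^\ell,u^\ell\rangle\le\big(1+\gamma(h+1)\big)\hat F(w)+\frac{(H+1)E}p+2\gamma|\mathcal D|n\eta.$$

## 3 The streaming setting

Each pass contributes a $1/p$ share of one solution and also proposes a complete solution of its own.

> **Algorithm 3: Maximizing a sum in $p$ passes**
>
> 1. Initialize the sketch and set $z=0$.
> 2. For $i=1,\dots,p$:
>    - run Algorithm 1 with the current $z$;
>    - set $z\leftarrow z+\mathrm{Merge}(1)/p$ and $w_i=\mathrm{Merge}(h+1)/(h+1)$.
> 3. With probability $1/2$, apply swap rounding to $z$. Otherwise apply it to a uniformly random $w_i$.

*Proof of Theorem 1.1.* The vectors $z,w_1,\dots,w_p$ lie in $P$, so the output is feasible. From now on $z$ denotes its final value. Let $x_i^\Delta$, $G_i$ and $E_i$ be the sketch, the price totals and the weight at the end of pass $i$. Put $\mathcal E=\sum_{i=1}^pE_i$.

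*The total weight.* The initial weight is at most $4\,\mathsf{Opt}\cdot n2^{-\lambda}\le4\,\mathsf{Opt}/n$. Sum Lemma 2.3 over the passes and use $h-2\ge h/2$. This gives $\hat F(z)\ge\frac{3h}{16p}\mathcal E-O(h\,\mathsf{Opt}/n)$, and hence
$$\mathcal E/p\le6\hat F(z)/h+O(\mathsf{Opt}/n).\tag{6}$$

*The prices of an optimal solution.* Let $O$ be optimal. For $o\in O$, let $\Delta_o$ be the smallest scale such that $(o,\Delta_o)$ is closed in at most $p/2$ passes. It exists because the largest scale is never closed.

An item closed at scale $\Delta$ lies in a set that stays tight for $x^\Delta$ until the end of the pass. The union of these sets is tight, and $O$ is independent. So at most $\|x_i^\Delta\|$ items of $O$ are closed at scale $\Delta$ in pass $i$. Unless $\Delta_o=2^{-\lambda}$, the pair $(o,\Delta_o/2)$ is closed in more than $p/2$ passes. Counting each closure with weight equal to its scale, we obtain
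$$\sum_{o\in O}\Delta_o\le4\mathcal E/p+n2^{-\lambda}.$$

Let $O_i$ be the set of $o\in O$ for which $(o,\Delta_o)$ stays open throughout pass $i$. If $o\in O_i$ and this coordinate doubles $c$ times in pass $i$, then $G_{i,o}<(c+1)\Delta_o$. By (2),
$$\sum_iG_i(O_i)\le(H+p)\sum_{o\in O}\Delta_o\le(H+p)\Big(\frac{4\mathcal E}p+\frac1n\Big).\tag{7}$$

*The ratio.* Order $O$, and assign to each item its marginal value with respect to its predecessors. These values sum to $\mathsf{Opt}$, and by submodularity their sum over $O_i$ is at most $F(O_i)$. Every item of $O$ lies in at least $p/2$ of the sets $O_i$. Hence $\sum_iF(O_i)\ge p\,\mathsf{Opt}/2$.

Now apply (4) to $O_i$ in pass $i$, and average over the passes. Use Lemma 2.4, inequality (7), and $(H+1)+4(H+p)\le7H$. All error terms are at most $\mathsf{Opt}\cdot\mathrm{polylog}(n)/n$, so
$$\Big(\frac12-o(1)\Big)\mathsf{Opt}\le\hat F(z)+\frac{1+\gamma(h+1)}p\sum_i\hat F(w_i)+\frac{7H}p\cdot\frac{\mathcal E}p.$$
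Substituting (6) gives
$$\Big(\frac12-o(1)\Big)\mathsf{Opt}\le\Big(43+\frac{42\lambda}{ph}\Big)\hat F(z)+\Big(1+\frac{\Lambda(h+1)}p\Big)\cdot\frac1p\sum_i\hat F(w_i).$$
Since $h=\Theta(\log\log n)$ and $\Lambda=O(\sqrt{\log n})$, both coefficients are $O\big(1+\frac{\log n}{p\log\log n}\big)$. The guarantee of swap rounding gives the claimed ratio.

*Implementation.* Use $O(N^2\log(nmN))$ samples per estimate, drawn from a distribution within total variation distance $1/(2N)$ of the exact one. By Hoeffding's inequality, all estimates are accurate with probability at least $1-1/n$. The failure event affects the ratio only by a factor $1+O(1/n)$.

All coordinates of the sketch and of the merged vectors are multiples of $2^{-H}$, because ranks are integers. Each $G_v$ is a sum of integers divided by a fixed denominator. So we store $O(|\mathcal D|+p)$ vectors with polylogarithmically many bits per coordinate. Each pair is raised at most $H+p$ times, and the running time is polynomial. ∎

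Only the computations in $P$ may need more than $\tilde O(n)$ temporary memory. For cardinality and partition constraints, they too fit in $\tilde O(n)$ bits.

## 4 Conclusion

We determined the optimal tradeoff between passes and approximation for sums of monotone submodular functions. Near-linear space remains enough for an optimal algorithm, up to a constant factor in the ratio. The constant one-pass ratio known for coverage, however, does not extend even to matroid rank functions.

The leading constant in Corollary 1.3 is open. Our lower bound uses clients with very long descriptions, as any bound against that much space with so few clients must. It therefore leaves open whether coverage under a matroid constraint has a constant one-pass ratio in $\tilde O(n)$ space.

## A Omitted proofs for the sketch

*Proof of Lemma 2.2.* Consider one step, with client $f$ and exact prices $\pi=\pi(f,z,u)$. Put $q=y\wedge u$. Since $\hat f$ is monotone and its gradient is nonincreasing,
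$$\hat f(z+\gamma y)-\hat f(z)\ge\int_0^1\langle\gamma q,\nabla\hat f(z+\theta\gamma q)\rangle\,d\theta\ge\gamma\langle\pi,q\rangle.$$
Both inequalities are equalities when $y=u$.

For every set $R$ we have $f(A)\le f(R)+\sum_{v\in A}\big(f(R\cup\{v\})-f(R)\big)$. Taking expectations with $R=R(z+\gamma u)$ gives
$$f(A)\le\hat f(z+\gamma u)+\sum_{v\in A}\partial_v\hat f(z+\gamma u)\le\hat f(z)+\gamma\langle\pi,u\rangle+\pi(A).$$

Divide both displays by $N$ and sum over all steps. For each item $v$, the absolute differences between $a_v^\ell$ and the corresponding $\pi_v/N$ sum to at most $F(\{v\})/N\le\eta$. Since $u_v^\ell\le1$, this gives (3) and (4). ∎

*Proof of Lemma 2.4.* Put $J=h+1$ and $y=\mathrm{Merge}(J)=Jw$. Write $u^\ell=(y\wedge u^\ell)+(u^\ell-y)_+$. By (3), the first part satisfies
$$\gamma\sum_\ell\langle a^\ell,y\wedge u^\ell\rangle\le\hat F(\gamma y)+\gamma n\eta\le(1+\gamma J)\hat F(w)+\gamma n\eta.$$

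For the second part, fix a scale $\Delta$, and let $y'$ be the merged vector just after that scale is processed. The vector $q=\bigvee_{\Delta\le\Delta'<2^J\Delta}x^{\Delta'}$ lies in $JP$, so $\|y'\|\ge\|q\|$ by (1). Therefore
$$\|(x^\Delta-y)_+\|\le\|x^{\ge\Delta}\|-\|y'\|\le\|x^{\ge\Delta}\|-\|q\|\le\sum_{\Delta'\ge2^J\Delta}\|x^{\Delta'}\|.$$

After the initial division, coordinates only increase. Hence $(u_v^\ell-y_v)_+$ is at most the sum of $(x_v^\Delta-y_v)_+$ over the scales at which $v$ is open when step $\ell$ begins. By (2), an open pair has $G_v<(H+1)\Delta$ at the beginning of a step. So the increments $a_v^\ell$ of the steps that begin with $(v,\Delta)$ open sum to at most $(H+1)\Delta+\eta$. It follows that
$$\sum_\ell\langle a^\ell,(u^\ell-y)_+\rangle\le\sum_\Delta\big((H+1)\Delta+\eta\big)\|(x^\Delta-y)_+\|\le(H+1)2^{1-J}E+|\mathcal D|n\eta.$$
Multiply by $\gamma$, use $\gamma2^{1-J}=1/p$, and add the two parts. ∎

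## B Matroids with many large sets of low rank

We prove Theorem 1.4. The rank of a set will be the cheapest way to cover it by intersections $Y_I$ with $|I|\le D$ and by single items. A single item costs one. To price a collection of intersections, we represent it by a subspace and apply a strictly concave function to its dimension. Restricting to $|I|\le D$ causes a small error in the submodular inequality, which the concavity absorbs.

Bounding the number of minimal terms and discarding wide ones is modeled on Razborov's approximation method [29]. The use of products of generic vectors goes back to Lovász [24], and the application of Janson's inequality follows Rossman [30].

For each index $e$, choose a linear form $\phi_e$ in variables $X_1,\dots,X_d$, such that all the coefficients of all the forms are algebraically independent reals. Put $\phi_I=\prod_{e\in I}\phi_e$. Let $W$ be the space of homogeneous polynomials of degree $D$, and let $R=\dim W\le d^D$.

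For $|I|\le D$, let $W_I$ consist of the multiples of $\phi_I$ in $W$. Then $W_\emptyset=W$, the space $W_I$ shrinks as $I$ grows, and
$$\dim W_{\{e\}}=\binom{d+D-2}{D-1}=\frac{RD}{d+D-1}\le\frac{RD}d.\tag{8}$$

A *term* of a subspace $U\subseteq W$ is a set $I$ with $|I|\le D$ and $W_I\subseteq U$. Let $C(U)$ be the union of $Y_I$ over the terms of $U$. It is also the union over the inclusion-minimal terms.

**Lemma B.1.** *Every subspace has at most $d^{5j}$ minimal terms of size $j$.*

*Proof.* The case $j=0$ is trivial. Suppose $U$ has more than $d^{5j}$ minimal terms of size $j\ge1$. Put $\kappa=4d^4\le d^5/3$.

Partition the indices at random into $j$ classes. A set of size $j$ meets every class with probability $j!/j^j\ge3^{-j}$. So for some partition there is a family $\mathcal A$ of more than $\kappa^j$ minimal terms, each with one index in every class.

Choose an inclusion-maximal set $I_0$ that is contained in more than $\kappa^{j-|I_0|}$ members of $\mathcal A$. The empty set qualifies and no set of size $j$ does, so $t=j-|I_0|\ge1$. Let
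$$\mathcal B=\{I\setminus I_0: I_0\subseteq I\in\mathcal A\}.$$
By maximality, every nonempty set $J$ is contained in at most $\kappa^{-|J|}|\mathcal B|$ members of $\mathcal B$.

We claim that the polynomials $\phi_K$, for $K\in\mathcal B$, span all homogeneous polynomials of degree $t$. Given the claim,
$$W_{I_0}=\sum_{K\in\mathcal B}W_{I_0\cup K}\subseteq U.$$
Then $I_0$ is a term, which contradicts the minimality of the terms $I_0\cup K$.

Spanning means that some maximal minor of a coefficient matrix is nonzero. These minors are integer polynomials in the coefficients of the forms. By algebraic independence, it suffices to exhibit one choice of linear forms for which the products span. We replace each $\phi_e$ independently by a uniformly random variable from $X_1,\dots,X_d$.

Fix a monomial of degree $t$, and assign its factors to the $t$ classes not met by $I_0$. Call an index in these classes *good* if it received the variable assigned to its class. This happens independently with probability $1/d$. If all indices of some $K\in\mathcal B$ are good, then $\phi_K$ is the fixed monomial.

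Janson's inequality [22, Theorem 2.14] bounds the probability that no such $K$ exists by $\exp(-\mu^2/(2\bar\mu))$, where
$$\mu=|\mathcal B|d^{-t},\qquad\bar\mu=\sum_{K\cap K'\ne\emptyset}d^{-|K\cup K'|}.$$
The sum is over ordered pairs of members of $\mathcal B$, including equal ones. Grouping the pairs by $K$ and $J=K\cap K'$, and using $t\le d$, we get
$$\bar\mu\le\mu^2\big((1+d/\kappa)^t-1\big)\le\mu^2\cdot\frac{2td}\kappa\le\frac{\mu^2}{2d^2}.$$
So the monomial is missed with probability at most $e^{-d^2}$. There are at most $d^t<e^{d^2}$ monomials. For some choice all of them occur, which proves the claim. ∎

**Lemma B.2.** *For all subspaces $U,U'$, at most $4d^{10D}\tau$ items of $C(U)\cap C(U')$ lie outside $C(U\cap U')$. If one subspace contains the other, there are none.*

*Proof.* The second statement holds because $C$ is monotone. For the first, every item of $C(U)\cap C(U')$ lies in $Y_{I\cup I'}$ for some minimal terms $I$ of $U$ and $I'$ of $U'$. If $|I\cup I'|\le D$, then $I\cup I'$ is a term of $U\cap U'$. Otherwise $|Y_{I\cup I'}|\le\tau$. By Lemma B.1, each subspace has at most $2d^{5D}$ minimal terms. ∎

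*Proof of Theorem 1.4.* Let $g=\lceil k/R^2\rceil$. The hypothesis gives $k\le gR^2\le2k$ and $2g\ge4d^{10D}\tau$. Define
$$c(U)=g\cdot\dim U\cdot(2R-\dim U),\qquad\rho(S)=\min_{U\subseteq W}\big(c(U)+|S\setminus C(U)|\big).$$
The function $\rho$ is integer-valued and monotone, $\rho(\emptyset)=0$, and adding one item increases it by at most one. It is therefore a matroid rank function once we show that it is submodular.

Let $U$ and $U'$ attain the minimum for $S$ and $S'$. Put $\alpha=\dim U-\dim(U\cap U')$ and $\alpha'=\dim U'-\dim(U\cap U')$. The dimension formula gives
$$c(U)+c(U')=c(U+U')+c(U\cap U')+2g\alpha\alpha'.$$
Checking one item at a time shows that
$$|S\setminus C(U)|+|S'\setminus C(U')|\ge\big|(S\cup S')\setminus(C(U)\cup C(U'))\big|+\big|(S\cap S')\setminus(C(U)\cap C(U'))\big|.$$
Replacing $C(U)\cup C(U')$ by its superset $C(U+U')$ does not increase the right side. By Lemma B.2, replacing $C(U)\cap C(U')$ by $C(U\cap U')$ increases it by at most $2g\alpha\alpha'$. Indeed, the increase is zero for comparable subspaces, and $\alpha\alpha'\ge1$ for incomparable ones. Adding the two displays yields $\rho(S)+\rho(S')\ge\rho(S\cup S')+\rho(S\cap S')$.

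For property 1, take $U=W_{\{e\}}$. Then $Y_e\subseteq C(U)$, and (8) gives $c(U)\le2gR^2D/d\le4Dk/d$.

For property 2, the subspace $W$ costs $gR^2\ge k$. For any other $U$ the empty set is not a term, so Lemma B.1 gives
$$|O\cap C(U)|\le\sum_{j=1}^Dd^{5j}\big(d^{-6j}k+\tau\big)\le\frac k{d-1}+2d^{5D}\tau\le\frac{2k}d.$$
In both cases $c(U)+|O\setminus C(U)|\ge(1-2/d)k$. ∎

## C Hardness of the streaming problem

We prove Theorem 1.2. Set
$$M=pL+1,\quad D=4M,\quad d=200M^3,\quad Q=d^{25},\quad b=s^3,\quad\tau=\frac k{2d^{12D}}.$$
For a large enough constant $C$, the hypothesis implies
$$n/k\ge d^{74M}\qquad\text{and}\qquad k/\log s\ge d^{74M}.\tag{9}$$

A streaming algorithm gives a protocol for $L$ players, each holding one client. They speak in the cyclic order $1,\dots,L$, at turns $t=1,\dots,M-1$. Every message has $s$ bits and is visible to all players. The last message is the output set, which fits because $s\ge n$. We define an input distribution and bound the expected value of every deterministic protocol. By averaging, the same bound holds for randomized protocols.

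### C.1 The hard distribution

The items are the pairs $(c,a)$ with $c\in[k]$ and $a\in[Q]^M$. We call $c$ the *column* of the item. By (9) there are at most $n$ such pairs, and any remaining items have value zero for every client.

A *letter* is a function $[k]\to[Q]$. For a word $\omega=(\omega_1,\dots,\omega_j)$ of $j\le M$ letters, put
$$X(\omega)=\{(c,a):a_t=\omega_t(c)\text{ for all }t\le j\}.$$
Choose a uniformly random word $\sigma$ of length $M$. The planted solution is $O=X(\sigma)$, which has one item in each column. Also choose independent uniform *pointers* $j_1,\dots,j_{M-1}\in[b]$.

Player $i$ cuts the positions $1,\dots,M$ after each of $i,\ i+L,\ \dots,\ i+(p-1)L$. This gives nonempty blocks numbered $0,\dots,p$. For each $t\in[M-1]$, exactly one player cuts after position $t$, namely the speaker at turn $t$.

The input of player $i$ is a labeled complete $b$-ary tree with levels $0,\dots,p$. A node at level $\ell$ is labeled with one letter for each position of block $\ell$. The *true path* starts at the root and follows the pointers $j_i,j_{i+L},\dots,j_{i+(p-1)L}$, and its labels spell $\sigma$. All other labels are independent and uniform. The players are not given $\sigma$ or the pointers.

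For a node $e$, let $\omega_e$ be the concatenation of the labels from the root through $e$. Let $\omega_e'$ be the prefix of $\omega_e$ that ends at the first letter of the label of $e$. For the root, let $\omega_e'$ instead be the empty word. Define
$$Y_e=X(\omega_e')\setminus X(\omega_e).$$
If the sets $Y_e$ of player $i$ satisfy the hypothesis of Theorem 1.4, let $f_i$ be the resulting rank function. Otherwise let $f_i=0$. In either case $f_i$ is a matroid rank function determined by that player's tree.

**Lemma C.1.** *With probability at least $1-1/d$, we have $F(O)\ge(1-2/d)Lk$.*

*Proof.* Put $\beta=16M^2\log s$. By the Chernoff bound, a sum of independent indicators with mean at most $\mu$ exceeds $6\mu+\beta$ with probability at most $2^{-\beta}$. Fix the pointers, a player, and a set $I$ of nodes of that player's tree. The labels of this one tree are independent and uniform.

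First let $|I|=D+1$. If $I$ contains the root, then $Y_I=\emptyset$. Otherwise, a column $c$ meets $Y_I$ only if, on each level, the first letters of the nodes of $I$ agree at $c$. This has probability at most $Q^{p-D-1}$, independently over the columns. A column has $Q^M$ items. So, except with probability $2^{-\beta}$,
$$|Y_I|\le Q^M\big(6kQ^{p-D-1}+\beta\big)\le kd^{-50M}+16M^2kd^{-49M}\le\tau.$$
Here we used $p<M$ and (9). The same calculation shows $1\le\beta\le\tau$.

Now let $1\le|I|\le D$. If $I$ meets the true path, then $O\cap Y_I=\emptyset$. Otherwise, the item of $O$ in column $c$ lies in $Y_I$ only if the first letter of every node of $I$ agrees at $c$ with the corresponding letter of $\sigma$. This has probability $Q^{-|I|}$, independently over the columns. So, except with probability $2^{-\beta}$,
$$|O\cap Y_I|\le6kQ^{-|I|}+\beta\le d^{-6|I|}k+\tau.$$

A tree has at most $2b^p\le s^{3M}$ nodes. Hence there are at most $Ls^{3M(D+1)}\le Ls^{15M^2}$ choices of the player and $I$. All the bounds hold together except with probability $Ls^{-M^2}\le1/d$. When they hold, Theorem 1.4 gives $f_i(O)\ge(1-2/d)k$ for every $i$. ∎

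Outside $O$, an item is essentially useful to at most one player.

**Lemma C.2.** *For every input and every set $S$ with $|S|\le k$,*
$$F(S)\le k+\frac{32M^2k}d+L\,|S\cap O|.$$

*Proof.* Take an item $v=(c,a)\notin O$, and let $t\in\{0,\dots,M-1\}$ be the largest index with $v\in X(\sigma_1,\dots,\sigma_t)$. For player $i$, let $e$ be the node of the true path whose block contains position $t+1$. Then $v\notin X(\omega_e)$. Also $v\in X(\omega_e')$, unless player $i$ cuts after position $t$. So for all players but at most one, $v$ lies in a set $Y_e$ of that player's true path.

By subadditivity, $f_i(S)$ is at most the sum of $f_i(Y_e)$ over the $p+1$ nodes of the true path, plus the number of items $(c,a)\in S$ outside those sets. Summing over the players gives
$$F(S)\le L(p+1)\cdot\frac{4Dk}d+|S\setminus O|+L\,|S\cap O|.$$
Finally, $L(p+1)\le2M$ and $D=4M$. ∎

### C.2 Each turn reveals only one letter

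The speaker at turn $t$ holds $b$ possible continuations of $\sigma_1,\dots,\sigma_t$ and cannot tell which one is true. We make this precise by a round-elimination argument in the spirit of [2, 15].

**Lemma C.3.** *The output $S$ of every deterministic protocol satisfies $\mathbf E|S\cap O|\le2k/d$.*

*Proof.* Write $Z_t=(\sigma_{\le t},j_{<t})$ and $\bar Z_t=(\sigma_{>t},j_{\ge t})$. These are independent and uniform. Relative entropy is measured in bits.

*Conditioning on one tree.* Fix a turn $t$ and a value of $Z_t$. Let $\mathcal A$ be an event determined by the speaker's tree, with $q=\Pr[\mathcal A\mid Z_t]>0$. We claim that
$$\mathrm{KL}\big(\mathrm{law}(\bar Z_t\mid Z_t,\mathcal A)\ \big\|\ \mathrm{uniform}\big)\le\frac{\log(1/q)}b.\tag{10}$$

The value of $Z_t$ determines the node of the speaker's true path whose block ends at position $t$. For every fixed value of $j_{\ge t}$, all labels off the path from the root to this node are independent and uniform. So, given $Z_t$, the tree is independent of $j_{\ge t}$, and the $b$ subtrees rooted at the children of this node are independent.

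Conditioning on $\mathcal A$ gives the tree relative entropy $\log(1/q)$ from its previous law. By superadditivity, the relative entropies of the $b$ subtrees sum to at most this amount. The pointers $j_{\ge t}$ remain uniform and independent of the tree. Given these pointers, $\sigma_{>t}$ is read from subtree number $j_t$. The chain rule and the data processing inequality now give (10).

*A simulated protocol.* Let $\psi$ be a transcript of the first $t-1$ turns. Let $\mathcal A(\psi)$ be the event that the tree of the speaker at turn $t$ is consistent with that speaker's messages in $\psi$. Given $\sigma$ and the pointers, the trees are independent, and a transcript imposes a separate condition on each tree. So the real message at turn $t$ is distributed as the message of a tree drawn conditionally on $(Z_t,\bar Z_t,\mathcal A(\psi))$.

In the *simulated* process, we first draw $\sigma$ and the pointers. At turn $t$ we send the message of a fresh tree drawn conditionally on $(Z_t,\mathcal A(\psi))$ only. If this condition has probability zero, we send a fixed message, which at the last turn is the empty set.

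In the simulation, $\bar Z_t$ is uniform and independent of $(Z_t,\psi)$ at every turn. Moreover, $\sigma_M$ is independent of the entire transcript. So the simulated output satisfies $\mathbf E|S\cap O|\le k/Q$.

*Comparing one turn.* Call $(Z_t,\psi)$ *rare* if $\Pr[\mathcal A(\psi)\mid Z_t]<2^{-Ms}$. In the real process, $\Pr[\psi\mid Z_t]\le\Pr[\mathcal A(\psi)\mid Z_t]$. There are at most $2^{(M-2)s}$ transcripts $\psi$. So a rare pair occurs at turn $t$ with probability at most $2^{-2s}$.

Fix a pair that is not rare. Let $\nu$ be the joint law of $\bar Z_t$ and the next message, conditioned on $(Z_t,\mathcal A(\psi))$. Its message marginal $\nu'$ is the simulated law of the message. Its conditional law given $\bar Z_t$ is the real one; where this is undefined, take it to be $\nu'$.

Apply (10) to the intersection of $\mathcal A(\psi)$ with each possible next message, and average. The message has entropy at most $s$, so
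$$\mathrm{KL}(\nu\ \|\ \mathrm{uniform}\otimes\nu')\le(M+1)s/b.$$
By Pinsker's inequality, these two laws are within total variation distance $\delta=\sqrt{M+1}/s$. In particular, the $\bar Z_t$-marginal of $\nu$ is within $\delta$ of uniform. Replacing that marginal by the uniform one changes $\nu$ by at most $\delta$. Hence the real and simulated laws of the message have distance at most $2\delta$, on average over a uniform $\bar Z_t$.

*Coupling.* Run both processes with the same $\sigma$ and pointers, and couple their messages optimally for as long as the transcripts agree. The probability of reaching a given $(Z_t,\bar Z_t,\psi)$ without a disagreement is at most its probability in either process. Use the real process to bound the rare pairs, and the simulated process to bound the others. The first disagreement then occurs at turn $t$ with probability at most $2^{-2s}+2\delta$.

Since $s\ge n\ge d^{74M}$, the outputs differ with probability at most $M(2^{-2s}+2\delta)\le1/d$. Therefore the real output satisfies $\mathbf E|S\cap O|\le k/Q+k/d\le2k/d$. ∎

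*Proof of Theorem 1.2.* Lemmas C.2 and C.3 give
$$\mathbf E[F(S)]\le k\Big(1+\frac{32M^2+2L}d\Big)\le k\Big(1+\frac1{2M}\Big).$$
Lemma C.1 gives
$$\mathbf E[\mathsf{Opt}]\ge\Big(1-\frac3d\Big)Lk\ge\Big(1-\frac1{2M}\Big)Lk.$$
An algorithm with ratio $\alpha$ on every input has $\mathbf E[F(S)]\ge\mathbf E[\mathsf{Opt}]/\alpha$. Hence $\alpha\ge L(1-1/M)\ge L-1/p$. ∎
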